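\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\E}{\mathrm{E}}

\title{Random Serial Dictatorship Has Linear Distortion\\ in Metric Matching Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a metric matching market, $n$ agents and $n$ items lie in a metric space. Each agent ranks the items by distance, and the cost of a matching is the total distance between matched pairs. We determine the worst-case performance of random serial dictatorship (RSD), which is also the greedy algorithm for online metric matching with random arrivals.

The expected cost of RSD has been known since 2016 to be at most $n$ times the optimum, and the best lower bound on this ratio was $\Omega(n/\sqrt{\log n})$. We show that the ratio is $\Theta(n)$. On our instances a linear loss occurs with probability $0.99$, and not only in expectation. The linear lower bound extends to every lottery over truthful, non-bossy, Pareto optimal mechanisms.
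\end{abstract}

\section{Introduction}

In the metric matching problem, $n$ agents must be matched to $n$ items, all located in a common metric space, so as to minimize the sum of the distances between matched pairs. One may think of drivers and parking spaces, or of patients and clinics. A mechanism learns only how each agent ranks the items, and it cannot charge payments. Its \emph{distortion} is the worst-case ratio between its expected cost and the minimum cost $\opt$.

The standard truthful mechanism is \emph{serial dictatorship}, in which the agents take turns and each takes the nearest item that is left. With a fixed order its distortion is $2^n-1$ \cite{KP,KMV,CFFHT}. \emph{Random serial dictatorship} (RSD) draws the order uniformly at random. Caragiannis, Filos-Ratsikas, Frederiksen, Hansen and Tan \cite{CFFHT} proved that its distortion lies between $n^{0.29}$ and $n$. Gairing and Klimm \cite{GK} obtained such bounds in the language of online algorithms. Recently, Charikar, Haqi, Hastings, Huang and Ramakrishnan \cite{CHHHR} raised the lower bound to $\Omega(n/\sqrt{\log n})$.

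This leaves open whether the distortion of RSD is sublinear. We show that it is not.

\begin{theorem}\label{thm:main}
For every $\delta>0$ there is a constant $c>0$ with the following property. For every $n$ there is an instance with $n$ agents, with $\opt>0$ and with no agent equidistant from two items, on which RSD has cost at least $cn\cdot\opt$ with probability at least $1-\delta$. In particular, the distortion of RSD is $\Theta(n)$.
\end{theorem}

The probability statement rules out a natural hope, namely that the expected cost of RSD can be nearly linear only because of a few very bad orders. The theorem has two further consequences.

\begin{theorem}\label{thm:online}
The greedy algorithm for online metric matching with random arrival order has competitive ratio $\Theta(n)$.
\end{theorem}

\begin{theorem}\label{thm:lottery}
Every mechanism that is a fixed lottery over deterministic truthful, non-bossy, Pareto optimal mechanisms has distortion $\Omega(n)$. Hence RSD is optimal in this class up to a constant factor.
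\end{theorem}

\paragraph{Doubling and Merging.}
We give some intuition, which the proofs do not rely on. The upper bound maintains a matching of the remaining agents to the remaining items. Suppose an agent at distance $h$ from his item takes another item, whose owner was at distance $y$ from it. The owner inherits the abandoned item, at distance at most $y+2h$. With $k$ agents left, this multiplies the expected cost of the maintained matching by at most $1+1/k$. A linear lower bound needs these inequalities to be almost tight throughout the run.

The familiar tight step has $y=0$, so that distances double. The number of doublings fluctuates by about $\sqrt{\log n}$. Towards the end, the cost is therefore spread over that many distance scales, and too few agents remain to occupy them all.

We also use steps in which $y$ is comparable to $h$. Such a step adds two distances, and repeating it pulls the scales back together. In our construction it is nearly tight only when a large group of agents displaces a much smaller group. Every round of such \emph{merging} thus makes the groups smaller, and we can afford few rounds. When about $e^T$ agents remain, we use doubling until about $e^{4T/5}$ remain, and then perform $O(T^{2/3})$ rounds of merging. This loses a fraction $O(T^{-1/3})$ of the cost, and these losses have a bounded sum.

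\subsection{Preliminaries}\label{sec:prelim}

\noindent\emph{Instances and Ties.}
An instance places the agents and items at points of a metric space, and gives each agent a strict ranking in which nearer items precede farther ones. In the construction, several agents and items may share a point, and we choose how ties are ranked.

Ties can be removed at the end. Treat all $2n$ agents and items as distinct points. Add $(1+r/n)/n$ to the distance from each agent to his $r$th choice, and add $2/n$ to the distance between any two agents or any two items. Every added term lies in $[1/n,2/n]$, so the result is a metric. It induces the same rankings without ties, and it raises the cost of every matching by an amount between $1$ and $2$.

\smallskip\noindent\emph{Arrival Times.}
We generate the random order by giving the agents independent exponential arrival times of mean $1$. An agent arrives after time $t$ with probability $e^{-t}$. We use the Chernoff bound in the following form. If $B$ is binomial with mean at most $A$, and $0<\theta\le1$, then
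\begin{equation}\label{eq:chernoff}
\Pr[\,|B-\E B|\ge\theta A\,]\le 2\exp(-\theta^2A/3).
\end{equation}

\noindent\emph{The Upper Bound.}
On every instance, the expected cost of RSD is at most $n\cdot\opt$ \cite{CFFHT,GK}. So only the lower bounds need proof.

\subsection{Related Work}

Online metric matching was introduced by Kalyanasundaram and Pruhs \cite{KP} and by Khuller, Mitchell and Vazirani \cite{KMV}. Their exponential example for the greedy algorithm is the origin of the doubling step, which also drives the random-order lower bounds in \cite{CFFHT,GK}. With random arrivals, the best online algorithm has competitive ratio $\Theta(\log n)$ \cite{Rag}.

The survey \cite{AFSV} asks for the best distortion in metric matching, with and without truthfulness. Anari, Charikar and Ramakrishnan \cite{ACR} proved a lower bound of $\Omega(\log n)$ for all mechanisms that see only rankings. The closest work to ours is \cite{CHHHR}. Besides the bound for RSD quoted above, it shows that deterministic truthful Pareto optimal mechanisms do no better than serial dictatorship with a fixed order.

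We use two standard probabilistic ideas. Lemma \ref{lem:growth} is a version of Kolmogorov's maximal inequality for a size-biased random walk. The recursion in Lemma \ref{lem:merge} is a variant of the smoothing transformation \cite{DL}, and we control it by the usual contraction of a moment of order between $1$ and $2$.

\section{RSD on Scheduled Instances}\label{sec:schedule}

In this section we define a family of instances on which the run of RSD can be read off from the arrival counts.

A \emph{schedule} builds a graph with positive edge lengths in phases. Phase $p$ is a time interval $(t_{p-1},t_p]$, where $t_0=0$, and its \emph{rate} is $1-e^{-(t_p-t_{p-1})}$. The connected components of the current graph are called \emph{clusters}. Each cluster has a \emph{root}, and the \emph{height} of a vertex is its distance to that root in the current graph. At time $0$ every cluster has one of two forms.
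\begin{itemize}
\item A \emph{pool} of size $s$ is a single vertex, its root, holding $s$ agents and $s$ items.
\item A \emph{source} of size $s$ consists of a root holding $s$ items and a second vertex holding $s$ agents, joined by an edge of length $1$.
\end{itemize}
For a vertex or a set of vertices $X$, the size $|X|$ is the number of agents that it holds. Every cluster will hold equally many agents and items.

Each phase consists of \emph{attacks}. An attack is a pair $(X,C)$. Here $X$ is a nonempty set of vertices of positive height in one cluster, the \emph{host}, and $C$ is another cluster, the \emph{victim}. The attack joins each $x\in X$ to the root of $C$ by an edge whose length is the current height of $x$. We call the root of $C$ a \emph{target} of $x$. The enlarged cluster keeps the root of the host. Attacks in the same phase must have disjoint sets $X$ and distinct victims, and no cluster may be both a host and a victim in that phase.

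Write $h_p(v)$ for the height of $v$ at the start of phase $p$.

\begin{lemma}\label{lem:height}
In phase $p$, an attack $(X,C)$ raises the height of every vertex of $C$ by $2\min_{x\in X}h_p(x)>0$. Vertices outside the victims keep their heights.
\end{lemma}
\begin{proof}
Consider a path from a vertex $v$ of a host to its root, and suppose that it uses a new edge. The first such edge leaves from some attacker $x$ and has length $h_p(x)$. The part of the path before $x$ has length at least $h_p(v)-h_p(x)$. So the path has length at least $h_p(v)$, and heights in the host do not change.

A shortest path from $v\in C$ to the new root goes to the root of $C$, crosses an edge to some $x\in X$, and continues from $x$. Its length is $h_p(v)+2h_p(x)$.
\end{proof}

A schedule with integer sizes defines an instance. Distances are shortest-path distances in the final graph. Vertices in different components are placed at a common distance larger than all other distances. An agent at $v$ ranks the vertices that hold items by distance. Among equidistant vertices, he first lists the targets of $v$, in the order in which they are attacked. He then lists the others, in the order in which they come to be in the same cluster as $v$, with those that never do so last. Remaining ties are broken arbitrarily.

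\begin{lemma}\label{lem:dist}
Let $C$ be a cluster at the start of phase $p$, and let $v\in C$. In the instance, the root of $C$ is at distance exactly $h_p(v)$ from $v$, and every vertex outside $C$ is at distance at least $h_p(v)$.
\end{lemma}
\begin{proof}
Take a path from $v$ to the root of $C$ or to a vertex outside $C$. If it uses only edges created before phase $p$, then it ends at the root and has length at least $h_p(v)$.

Otherwise, let $e$ be its first edge created in a phase $p'\ge p$, and let $u\in C$ be the vertex at which the path enters $e$. If $u$ is the attacking end of $e$, then $e$ has length $h_{p'}(u)\ge h_p(u)$, and the path has length at least $h_p(v)$. If $u$ is the target, then it is still a root at the start of phase $p'$. It is therefore the root of $C$, and the path already has length at least $h_p(v)$ on reaching it.
\end{proof}

Call an attack $(X,C)$ \emph{successful} if the number of agents of $X$ who arrive during its phase is at least the number of agents of $C$ who arrive after its phase.

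\begin{lemma}\label{lem:exhaust}
If all attacks are successful, then every agent who arrives after the last phase pays at least his final height.
\end{lemma}
\begin{proof}
We show by induction on $p$ that at time $t_p$ all remaining items lie at roots of the current clusters. This holds for $p=0$. Let $(X,C)$ be an attack in phase $p$, and let $r$ be the root of $C$. Suppose for contradiction that $r$ still holds an item at time $t_p$.

Consider an agent at $x\in X$ who arrives during phase $p$. By induction, all remaining items lie at vertices that were roots at the start of the phase. By Lemma \ref{lem:dist}, these vertices are at distance at least $h_p(x)$ from $x$, while $r$ is at distance at most $h_p(x)$. The earlier targets of $x$ are empty, so the tie-breaking rule favors $r$. The agent therefore takes an item at $r$.

Next, an agent at $v\in C$ prefers $r$ to every vertex outside $C$. By Lemma \ref{lem:dist}, no such vertex is nearer than $r$. A target of $v$ outside $C$ is attacked after phase $p$, so by Lemmas \ref{lem:height} and \ref{lem:dist} it is strictly farther than $r$. Every other vertex outside $C$ loses a tie with $r$. Hence all agents of $C$ who arrive by time $t_p$ take items in $C$.

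Since the attack is successful, these two groups of agents take at least $|C|$ items from $C$. This is all of them, a contradiction. The induction is complete. After the last phase, the only items left in an agent's cluster lie at its root, and other clusters are farther away.
\end{proof}

\section{Distortion of RSD}\label{sec:main}

In this section we prove Theorem \ref{thm:main}, using a lemma whose proof occupies Section \ref{sec:stage}. While building schedules we allow sizes to be positive real numbers. They will be rounded at the end.

A \emph{design} at time $t$ is a schedule that ends at time $t$ with a single cluster, in which every vertex $v$ holding agents has positive height and carries a \emph{label} $\ell(v)\ge0$ no larger than that height. For a design, define
\[
m=\sum_v|v|,\qquad W=\sum_v|v|\,\ell(v),\qquad Q=\sum_v|v|\,\ell(v)^{3/2},
\]
and let $S$ be the total size of its sources. We call $m$ the \emph{size}, $W$ the \emph{weight} and $\mu=W/m$ the \emph{mean}. The \emph{spread} is
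\[
q=\frac{Q\,m^{1/2}}{W^{3/2}}=\frac1m\sum_v|v|\left(\frac{\ell(v)}{\mu}\right)^{3/2}\ge1 .
\]
A \emph{copy} of a design is obtained by multiplying all sizes by a common factor, its \emph{scale}. This leaves heights, $q$ and $W/S$ unchanged.

Serving every agent within his own pool or source costs $S$. The agents who arrive after time $t$ have expected total label $e^{-t}W$. Our aim is thus to keep $W/S=\Omega(e^{2t})$ until $t=\ln n-O(1)$. Put $\gamma=2-2\ln2$, so that $0.61<\gamma<0.62$.

\begin{lemma}\label{lem:stage}
There is an absolute constant $K\ge1$ such that the following holds for all sufficiently large $T$. Let $P$ be a design at time $t$ with $q(P)\le K$. Then there is a design $P'$ at time $t+\Delta$, where $T/5\le\Delta\le T/4$, with $q(P')\le K$. Its schedule consists of copies of the schedule of $P$, some new pools, and at most $T^4$ further phases of rate $\eps=1/\lceil T^2\rceil$. Moreover:
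\begin{enumerate}
\item[(a)] $W(P')/S(P')\ge(1-O(T^{-1/3}))\,e^{2\Delta}\,W(P)/S(P)$.
\item[(b)] Each copy of $P$ has size at least $m(P')\exp(-\gamma\Delta-O(T^{2/3}\ln T))$.
\item[(c)] Each attack $(X,C)$ in the further phases has $|C|=\eps|X|$, and $|X|$ is at least $\exp(-2T^{3/4})$ times the size of some copy of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $T_0$ be sufficiently large in terms of $\delta$, and put $c=e^{-T_0}/36$. If $\ln n<T_0$, then $cn<1$ and any instance without ties and with $\opt>0$ will do. Assume that $\ln n\ge T_0$.

Let $P_1$ be a single source at time $0$, with label $1$, and put $T_1=\ln n$. As long as $T_j\ge T_0$, apply Lemma \ref{lem:stage} to $P_j$ with $T=T_j$. Call this \emph{stage $j$}. It gives a design $P_{j+1}$, and we put $T_{j+1}=T_j-\Delta$. Thus $P_j$ is a design at time $\ln n-T_j$, and $3T_j/4\le T_{j+1}\le4T_j/5$.

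The last design ends at time $\ln(n/k)$ for some $k$ with $e^{3T_0/4}\le k<e^{T_0}$. Scale it to have size $n$, and let $W$, $S$ and $\mu=W/n$ refer to the result. The $T_j$ decrease geometrically, so $\sum_jT_j^{-1/3}=O(T_0^{-1/3})$. By (a),
\begin{equation}\label{eq:weight}
W/S\ge\tfrac12(n/k)^2 .
\end{equation}

\emph{All groups are large.}
Apply (b) to stages $j,j+1,\dots$, whose total length is at most $T_j$. Every copy of $P_j$ in the final design has size at least $n\exp(-\gamma T_j-O(T_j^{2/3}\ln T_j))$. By (c), every attack of stage $j$ satisfies
\begin{equation}\label{eq:large}
|X|\ge ne^{-0.65T_j}.
\end{equation}
Since $T_j\le\ln n$ and every rate is at least $1/(1+\ln^2n)$, it follows that all sources and pools have size at least $n^{1/3}$.

Round their sizes down to integers. Each size falls by a fraction at most $n^{-1/3}$, which is less than a quarter of every rate. Add one more pool, never attacked, to bring the number of agents back to $n$. This defines our instance, and $\opt\le S$. Below, $|X|$ and $|C|$ denote sizes before rounding.

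\emph{The attacks succeed.}
Consider an attack $(X,C)$ in stage $j$, in a phase of rate $\eps$ that starts at time $t$. Put $A=\eps e^{-t}|X|$. Since $t\le\ln n-3T_j/4$, inequality \eqref{eq:large} gives $A\ge\eps e^{0.1T_j}$.

The number of agents of $X$ who arrive during the phase is binomial, with mean between $(1-\eps/4)A$ and $A$. The number of agents of $C$ who arrive after it is binomial, with mean at most $(1-\eps)e^{-t}|C|=(1-\eps)A$. By \eqref{eq:chernoff} with $\theta=\eps/4$, the attack fails with probability at most $4\exp(-\eps^3e^{0.1T_j}/48)$.

The sets $X$ in one phase are disjoint, so by \eqref{eq:large} a phase has at most $e^{T_j}$ attacks. The stage has at most $T_j^4$ phases. Hence some attack of stage $j$ fails with probability at most $e^{-T_j}$. Summing over the stages, all attacks succeed with probability at least $1-2e^{-T_0}$.

\emph{The last agents pay a lot.}
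Truncate all labels at $4K^2\mu$. The weight lost is at most $Q/(2K\sqrt\mu)=qW/(2K)\le W/2$. After rounding, the truncated labels of the agents still sum to at least $W/3$.

Let $Z$ be the sum of the truncated labels of the agents who arrive after time $\ln(n/k)$. Then $\E Z\ge k\mu/3$. Also $Z$ is a sum of independent terms in $[0,4K^2\mu]$, so its variance is at most $4K^2\mu\,\E Z$. By Chebyshev's inequality, $Z\ge k\mu/6$ with probability at least $1-48K^2/k$.

For large $T_0$, with probability at least $1-\delta$ this event occurs and all attacks succeed. By Lemma \ref{lem:exhaust} and \eqref{eq:weight}, RSD then has cost at least
\[
\frac{kW}{6n}\ge\frac{nS}{12k}.
\]
Finally, remove ties as in Section \ref{sec:prelim}. This does not lower the cost of RSD, and it leaves $0<\opt\le S+2\le3S$. The ratio is at least $n/(36k)\ge cn$.
\end{proof}

\section{Construction of a Stage}\label{sec:stage}

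In this section we prove Lemma \ref{lem:stage}. Throughout, $T$ is sufficiently large, and
\[
J=\lceil T^2\rceil,\qquad \eps=1/J,\qquad w=T^{2/3},\qquad H=\exp(T^{3/4}),\qquad \kappa=2^{3/2}.
\]
Every new phase has rate $\eps$, and hence length $\tau=-\ln(1-\eps)=\eps+O(\eps^2)$.

\subsection{Bins and Doubling Steps}

Given a design, we group the vertices that hold agents into \emph{bins}. Bin $X_0$ contains those with label below $\eps\mu$, and its \emph{floor} is $a_0=0$. For $j\ge1$ put $a_j=\eps\mu(1+\eps)^{j-1}$. If $a_j\le H\mu$, then bin $X_j$ contains the vertices with label in $[a_j,a_{j+1})$, and its floor is $a_j$. There are at most $T^3$ bins.

A bin is \emph{usable} if its size is at least $m/H^2$, and \emph{large} if its size is at least $m/T^6$. Large bins are usable.

\begin{lemma}\label{lem:bins}
If $q\le H^{1/3}$, then the usable bins have total size at least $(1-\eps^2)m$, the large bins have total size at least $(1-\eps)m$, and
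\[
\sum_{X_j\text{ usable}}|X_j|\,a_j\ge(1-3\eps)W .
\]
\end{lemma}
\begin{proof}
Vertices in no bin have labels above $H\mu$. Their total size is at most $m/H$, and their weight is at most $Q/\sqrt{H\mu}=qW/\sqrt H\le WH^{-1/6}$. The bins that are not usable have total size at most $T^3m/H^2$ and weight at most $2T^3W/H$. The bins that are not large have total size at most $m/T^3$. Replacing labels by floors loses at most $\eps W$ in $X_0$, and at most $\eps W$ in the other bins together. The three claims follow.
\end{proof}

In a \emph{doubling step}, each usable bin $X_j$ attacks a new pool of size $\eps|X_j|$, which receives the label $2a_j$. By Lemma \ref{lem:height} the result is again a design. Its parameters $m',W',Q'$ satisfy
\begin{equation}\label{eq:upper}
m'\le(1+\eps)m,\qquad W'\le(1+2\eps)W,\qquad Q'\le(1+\kappa\eps)Q .
\end{equation}
If $q\le H^{1/3}$, then Lemma \ref{lem:bins} also gives
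\begin{equation}\label{eq:lower}
m'\ge(1+\eps-\eps^3)m,\qquad W'\ge(1+2\eps-6\eps^2)W .
\end{equation}

\subsection{Growth}

Doubling steps make the weight grow at the required rate, but they make the size grow too fast for part (b) of Lemma \ref{lem:stage}. We avoid this by letting only the vertices near the typical scale attack.

\begin{lemma}\label{lem:growth}
Let $P$ be a design whose spread is bounded by a constant, and let $N=\lceil TJ/5\rceil$. There is a sequence of $N$ phases, in which usable bins attack new pools $\eps$ times their size, that turns $P$ into a design $R$ with
\[
W(R)\ge(1-O(T^{-1/3}))\,e^{2N\tau}\,W(P),\qquad m(R)\le e^{\gamma N\tau+O(w)}\,m(P),\qquad q(R)\le3\cdot2^w .
\]
\end{lemma}
\begin{proof}
Let $m,W,\mu$ be the parameters of $P$, and put
\[
b=\frac{2\eps}{1+2\eps},\qquad c_i=\mu2^{bi},\qquad \overline W_i=(1+2\eps)^iW,\qquad g=(1+2\eps)2^{-b}.
\]
Then $\ln g=\gamma\eps+O(\eps^2)$, so $g\ge1+\eps/2$. Each phase is a doubling step in which bin $X_0$ does not attack. After $i$ phases, for $0\le i\le N$, we reset to $0$ every label outside $[2^{-w}c_i,2^wc_i]$. Let $m_i,W_i,q_i$ be the parameters after this reset. Clearly $W_i\le\overline W_i$.

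\emph{Size.} The attackers in phase $i+1$ have labels at least $2^{-w}c_i$. Their total size is therefore at most $2^w\overline W_i/c_i=2^wg^im$. It follows that
\begin{equation}\label{eq:size}
m_i\le m+\eps\,2^wm\sum_{j<i}g^j\le3\cdot2^wg^im .
\end{equation}
As $g^N=O(e^{\gamma N\tau})$, this gives the bound on $m(R)$.

\emph{Spread.} Suppose that $W_i\ge\overline W_i/2$. By \eqref{eq:size}, the mean is then at least $c_i/(6\cdot2^w)$. Every label is at most $6\cdot4^w$ times the mean, so
\begin{equation}\label{eq:spread}
q_i\le\sqrt{6\cdot4^w}\le3\cdot2^w\le H^{1/3}.
\end{equation}

\emph{Weight.} Define $F_i(0)=0$ and, for $r>0$,
\[
F_i(r)=r\cdot\max\left\{0,\;1-\frac{\log_2^2(r/c_i)}{w^2}\right\}.
\]
This function is $2$-Lipschitz, is at most $r$, and vanishes outside $[2^{-w}c_i,2^wc_i]$. Let $\Phi_i=\sum_v|v|F_i(\ell(v))$, evaluated after $i$ phases. The reset does not change $\Phi_i$, and $\Phi_i\le W_i$. Since $x\log_2^2x=O(1+x^{3/2})$ for $x>0$, and $P$ has bounded spread,
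\[
\Phi_0\ge(1-O(w^{-2}))W .
\]

Let $r\in[2^{-w}c_i,2^wc_i]$ and $y=\log_2(r/c_i)$. The identity $(1-b)(y-b)^2+b(y+1-b)^2=y^2+b(1-b)$ gives
\begin{align*}
F_{i+1}(r)+\eps F_{i+1}(2r)
&\ge r\left(1-\frac{(y-b)^2}{w^2}\right)+2\eps r\left(1-\frac{(y+1-b)^2}{w^2}\right)\\
&\ge(1+2\eps)\left(F_i(r)-\frac{2\eps r}{w^2}\right).
\end{align*}
Let $a(v)$ be the floor of the bin of $v$ if that bin is usable, and let $a(v)=0$ otherwise. Summing over the vertices present before phase $i+1$,
\[
\Phi_{i+1}=\sum_v|v|\bigl(F_{i+1}(\ell(v))+\eps F_{i+1}(2a(v))\bigr).
\]
If \eqref{eq:spread} holds, then $\sum_v|v|(\ell(v)-a(v))\le3\eps W_i$ by Lemma \ref{lem:bins}. So replacing $a(v)$ by $\ell(v)$ changes the sum by at most $12\eps^2W_i$. Therefore
\[
\frac{\Phi_{i+1}}{\overline W_{i+1}}\ge\frac{\Phi_i}{\overline W_i}-\frac{2\eps}{w^2}-12\eps^2 .
\]
We have $N(2\eps/w^2+12\eps^2)=O(T^{-1/3})$. By induction on $i$, we obtain both $\Phi_i\ge(1-O(T^{-1/3}))\overline W_i$ and \eqref{eq:spread} for all $i\le N$. Finally, $(1+2\eps)(1-\eps)^2\ge1-3\eps^2$, so $\overline W_N\ge(1-O(1/T))e^{2N\tau}W$.
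\end{proof}

\subsection{Merging}

The next lemma reduces the spread while keeping the weight growing at the same rate.

\begin{lemma}\label{lem:merge}
There is an absolute constant $K_1$ with the following property. From a design $R$ with $q(R)\le H^{1/4}$, one can build a design $R'$ that ends $J$ phases later and satisfies
\[
\frac{W(R')}{S(R')}\ge(1-O(\eps))\,e^{2J\tau}\,\frac{W(R)}{S(R)},\qquad m(R')\le e\,m(R),\qquad q(R')\le0.99\,q(R)+K_1 .
\]
It is made of new pools and of copies of $R$ of scale at least $T^{-9}$. In every new attack, a usable bin of a host containing a copy of $R$ attacks a victim $\eps$ times its size.
\end{lemma}
\begin{proof}
Let $m,W,Q,S,q$ be the parameters of $R$. We define two sequences of designs, starting from $U_0=V_0=R$. The design $V_{i+1}$ is obtained from $V_i$ by a doubling step. The design $U_{i+1}$ is obtained from $U_i$ by one phase with the following attacks.
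\begin{itemize}
\item Each large bin $X_j$ of $U_i$ attacks its own copy of $V_i$, of scale $\lambda_j=\eps|X_j|/m(V_i)$. All labels in that copy increase by $2a_j$.
\item Every other usable bin attacks a new pool, as in a doubling step.
\end{itemize}
The designs $U_i$ and $V_i$ end at the same time, so this is a valid schedule. The labels are valid by Lemma \ref{lem:height}. We take $R'=U_J$.

We show by induction that $U_i$ and $V_i$ have spread $O(q)$, which is at most $H^{1/3}$. The estimates below at index $i$ use Lemma \ref{lem:bins} only at smaller indices, and they imply this bound at index $i$.

\emph{Size and sources.} In both sequences every usable bin gains $\eps$ times its size. Hence $m(U_i)$ and $m(V_i)$ both lie between $(1+\eps-\eps^3)^im$ and $(1+\eps)^im$. Their ratio is $1+O(\eps^2)$, and $m(U_J)\le em$. In phase $i+1$, each scale $\lambda_j$ is at least $\eps T^{-6}/2\ge T^{-9}$. By Lemma \ref{lem:bins}, their sum is
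\[
\Lambda_i=(1+O(\eps))\,\eps .
\]
Since $S(V_i)=S$, we obtain $S(U_J)=(2+O(\eps))S$.

\emph{Weight.} By \eqref{eq:upper} and \eqref{eq:lower}, $W(V_i)=(1+O(\eps))(1+2\eps)^iW$. Lemma \ref{lem:bins} also gives
\[
W(U_{i+1})=(1+2\eps+O(\eps^2))\,W(U_i)+\Lambda_iW(V_i).
\]
Dividing by $(1+2\eps)^{i+1}$ and summing, we get $W(U_i)=(1+O(\eps))(1+i\eps)(1+2\eps)^iW$. In particular $W(U_J)=(2e^2+O(\eps))W$. As $e^{2J\tau}=e^2+O(\eps)$, this proves the bound on $W(R')/S(R')$.

\emph{Spread.} By \eqref{eq:upper}, $Q(V_i)\le(1+\kappa\eps)^iQ$. For $U_i$ we use the inequality
\[
(x+y)^{3/2}\le x^{3/2}+y^{3/2}+\tfrac32x^{1/2}y\qquad(x,y\ge0),
\]
which follows by differentiating in $y$. Take $x=2a_j$, and let $y$ be a label of $V_i$. Summing over the agents added in phase $i+1$ gives
\[
Q(U_{i+1})\le(1+\kappa\eps)Q(U_i)+\Lambda_iQ(V_i)+\frac{3\eps}{\sqrt2}\cdot\frac{W(V_i)}{m(V_i)}\sum_{X_j\text{ large}}|X_j|\,a_j^{1/2}.
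\]
By Cauchy--Schwarz, the last sum is at most $\sqrt{m(U_i)W(U_i)}$. So the last term is $O(\eps W^{3/2}m^{-1/2})$. Dividing by $(1+\kappa\eps)^{i+1}$ and summing gives
\[
Q(U_i)\le(1+O(\eps))(1+i\eps)\,e^{\kappa i\eps}\,Q+O(W^{3/2}m^{-1/2}).
\]
In both sequences the size stays below $em$ and the weight stays above $W$. So all spreads are $O(q)$, which completes the induction. At $i=J$ we find
\[
q(R')\le(1+O(\eps))\,\frac{2e^{\kappa}\cdot e^{1/2}}{(2e^2)^{3/2}}\,q+O(1).
\]
The fraction equals $e^{2\sqrt2-5/2}/\sqrt2$, which is less than $0.983$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stage}]
Put $K=100K_1+1$. Apply Lemma \ref{lem:growth} to $P$, and then apply Lemma \ref{lem:merge} $G=\lceil100w\rceil$ times. After $i$ of these rounds, the spread is at most $0.99^i\cdot3\cdot2^w+100K_1$. This never exceeds $H^{1/4}$, and it is at most $K$ when $i=G$.

There are $N+GJ\le T^4$ new phases. Their total length $\Delta$ is at least $T/5$ and at most $T/5+O(w)\le T/4$.

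The growth phases add no sources, so the total relative loss in $W/S$ is $O(T^{-1/3}+G\eps)=O(T^{-1/3})$. This proves (a).

After the growth phases, $P$ makes up a fraction at least $e^{-\gamma\Delta-O(w)}$ of the design. In each round of merging, every copy of the input makes up a fraction at least $T^{-9}/e$ of the output. The $G$ rounds thus contribute a factor $\exp(-O(w\ln T))$, which proves (b).

Every attacking set is a usable bin of a host that contains a copy of $P$, and its victim is $\eps$ times its size. This proves (c).
\end{proof}

\section{Extensions}

\subsection{Online Metric Matching}

In online metric matching, $n$ servers are given and $n$ requests arrive one at a time. The greedy algorithm matches each request to the nearest free server. Regard the items of Theorem \ref{thm:main} as servers and the agents as requests. There are no ties, so under a uniformly random arrival order the greedy algorithm is exactly RSD. Theorem \ref{thm:main} with $\delta=1/2$, together with the upper bound of $n$, proves Theorem \ref{thm:online}.

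\subsection{Other Truthful Mechanisms}

A deterministic mechanism is \emph{non-bossy} if an agent cannot alter the matching by changing his report unless he also alters his own item. We use the following theorem of Bade \cite{Bade}, which extends results for top trading cycles \cite{AS,Knuth}. Let $f$ be a deterministic truthful, non-bossy, Pareto optimal mechanism for $n$ agents with strict rankings of $n$ items. If the agents are assigned to the $n$ roles in $f$ by a uniformly random bijection, then at every profile the resulting matching has the same distribution as under RSD.

Now take any fixed lottery over such mechanisms. Run it on the instance of Theorem \ref{thm:main}, with the agents renamed uniformly at random. By Bade's theorem, its expected cost equals that of RSD, which is $\Omega(n)\cdot\opt$. Some fixed renaming attains at least this expected cost, and renaming does not change $\opt$. This proves Theorem \ref{thm:lottery}.

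\section{Conclusions and Open Directions}

We showed that the distortion of RSD in general metric spaces is $\Theta(n)$, and that the linear loss can occur with probability arbitrarily close to one. We did not optimize the constant, which is very small, and we do not determine the best one.

Our instances need many items at the same distance from an agent, so they do not apply to the real line. The growth rate of the distortion of RSD on the line is not settled by our argument. Theorem \ref{thm:lottery} also leaves open whether a truthful mechanism outside its class can have sublinear distortion.

\end{document}
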